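# A short proof of the subgroup theorem for homological filling functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanlon and Martínez-Pedroza proved that if $G$ has a finite $(n+1)$-dimensional $K(G,1)$ and $H\le G$ is of type $F_{n+1}$, then $FV_H^{n+1}\preceq FV_G^{n+1}$. We prove this in a few lines by writing down a small filling of each cycle. The only tool is that two free resolutions of $\mathbb Z$ are chain homotopy equivalent. One additional map gives the version over arbitrary normed rings.

## 1. The theorem and earlier proofs

For an integral cellular chain $c=\sum c_\sigma\sigma$, put $|c|=\sum|c_\sigma|$. The *support* of $c$ is the set of cells $\sigma$ with $c_\sigma\neq0$. A *filling* of an $n$-cycle $z$ is an $(n+1)$-chain $b$ with $\partial b=z$. For a contractible cell complex $Y$ and $n\ge1$, put

$$
FV_Y^{n+1}(k)=\sup_{z\in Z_n(Y),\ |z|\le k}\ \ \inf_{\partial b=z}|b| .
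$$

This function is nondecreasing, and we allow the value $\infty$. Write $u\preceq v$ if there is $K>0$ with $u(k)\le Kv(Kk+K)+Kk+K$ for all $k$.

A group $H$ is of *type $F_{n+1}$* if it has a $K(H,1)$ complex $X$ with finite $(n+1)$-skeleton. Its filling function $FV_H^{n+1}$ is that of the universal cover $\widetilde X$. Up to the equivalence defined by $\preceq$, this does not depend on $X$ (see Remark 2).

**Theorem 1** (Hanlon and Martínez-Pedroza [HM, Theorem 1.1]). *Let $n\ge1$. Let $G$ be a group with a finite $(n+1)$-dimensional $K(G,1)$, and let $H\le G$ be of type $F_{n+1}$. Then*
$$FV_H^{n+1}\preceq FV_G^{n+1}.$$

### Earlier proofs

For $n=1$ the result goes back to Gersten [G1, G2]. The proofs of Theorem 1 known to me follow two routes.

*Retraction of cycle modules.* Following [G2], the proof in [HM] embeds a complex for $H$ in a complex for $G$ using a mapping cylinder. Two applications of Schanuel's lemma, a stabilisation and the homology sequence of a pair then show that the $n$-cycles for $H$ form a direct summand of a free module of $n$-cycles for $G$. Lemmas on filling norms provide a bounded retraction onto this summand.

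Arora and Martínez-Pedroza [AM] made this argument algebraic, using the mapping cylinder of a chain map, and extended it to subrings of $\mathbb Q$. Bader, Kropholler and Vankov [BKV, §3] extended it to all normed rings. Their final deduction is short, but it rests on the mapping cylinder proposition of [AM] and on the lemma of [AM] about norms on direct summands.

*Geometric embedding.* Kropholler and Pengitore [KP] prove the inequality more generally for coarse embeddings $H\to G$. They attach cells to the complex for $G$, one dimension at a time, until the $n$-skeleton of the complex for $H$ embeds. They show that the image of the complex for $H$ is quasi-isometric to that complex, and compare fillings in the two by constructing a quasi-inverse with volume bounds. They conclude from the uniqueness of top-dimensional fillings.

### What is new

The contribution is the proof. Both routes above begin by enlarging the complex for $G$ to obtain an embedding. We show that no embedding is needed: an arbitrary equivariant chain homotopy equivalence between the two given chain complexes already gives the inequality. This removes the enlargement, together with the projectivity and retraction arguments of the first route and the metric geometry of the second.

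Two ingredients are known. Transporting a filling by a chain map and correcting it by a chain homotopy is the standard way to compare two resolutions for the *same* group [HM, Theorem 3.5]. That uniqueness confines a top-dimensional filling to the image of the complex for $H$ is used in [KP, §3].

For a subgroup of infinite index, the standard comparison breaks down because the chain map back to the complex for $H$ need not be bounded. Our observation is that it only has to be bounded on finitely many $H$-orbits of cells, where this is automatic.

## 2. Proof of Theorem 1

Let $W$ be a finite $(n+1)$-dimensional $K(G,1)$, and let $X$ be a $K(H,1)$ with finite $(n+1)$-skeleton. The universal covers $\widetilde X$ and $\widetilde W$ are contractible, and $H$ freely permutes the cells of each. Their cellular chain complexes are therefore free $\mathbb ZH$-resolutions of $\mathbb Z$. Any two such resolutions are chain homotopy equivalent ([B, I.7.5], or Remark 1 below). So there are $H$-equivariant chain maps $f,g$ and an $H$-equivariant chain homotopy $h$ with

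$$
f\colon C_*(\widetilde X)\to C_*(\widetilde W),\qquad
g\colon C_*(\widetilde W)\to C_*(\widetilde X),\qquad
\mathrm{id}-gf=\partial h+h\partial .
$$

**The constant.** Let $S$ be the union of the supports of the chains $f(e)$, where $e$ runs over the $(n+1)$-cells of $\widetilde X$. These cells lie in finitely many $H$-orbits and each $f(e)$ has finite support, so $S$ consists of finitely many $H$-orbits. The $n$-cells of $\widetilde X$ also lie in finitely many $H$-orbits. Since $H$ preserves norms, there is an integer $K\geq 1$ such that

$$
|f\sigma|,\ |h\sigma|\le K\quad\text{for all $n$-cells $\sigma$ of }\widetilde X,
\qquad
|g\tau|\le K\quad\text{for all }\tau\in S. \tag{1}
$$

**The filling.** Let $z$ be an $n$-cycle of $\widetilde X$ with $|z|\le k$. By (1) and the triangle inequality, $|fz|\le Kk$ and $|hz|\le Kk$.

Choose any filling $a$ of $z$, however large. Then $fa$ is a filling of $fz$, supported in $S$. It is the *only* filling of $fz$, because $\widetilde W$ has dimension $n+1$ and so $Z_{n+1}(\widetilde W)=H_{n+1}(\widetilde W)=0$. Hence

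$$
|fa|\le FV_{\widetilde W}^{n+1}(Kk).
$$

The chain $gfa+hz$ is a filling of $z$, since

$$
\partial(gfa+hz)=gfz+\partial hz=z-h\partial z=z .
$$

As $fa$ is supported in $S$, (1) gives

$$
|gfa+hz|\ \le\ K|fa|+Kk\ \le\ K\cdot FV_{\widetilde W}^{n+1}(Kk)+Kk .
$$

Thus $FV_{\widetilde X}^{n+1}(k)\le K\cdot FV_{\widetilde W}^{n+1}(Kk)+Kk$ for all $k$. $\qquad\blacksquare$

## 3. Remarks

The first two remarks recall standard arguments, so that nothing above depends on a citation.

**Remark 1 (the maps $f,g,h$).** Constructing these maps involves no estimates. Augment both chain complexes by $\mathbb Z$ in degree $-1$, and put $f=g=\mathrm{id}$ and $h=0$ in that degree. Proceed by induction on dimension. For one cell $\sigma$ in each $H$-orbit of cells of $\widetilde X$, and one cell $\tau$ in each $H$-orbit of cells of $\widetilde W$, choose any chains $f\sigma$, $g\tau$ and then $h\sigma$ with

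$$
\partial(f\sigma)=f\partial\sigma,\qquad
\partial(g\tau)=g\partial\tau,\qquad
\partial(h\sigma)=\sigma-gf\sigma-h\partial\sigma ,
$$

extending each map $\mathbb ZH$-linearly. The right-hand sides are cycles by the inductive hypothesis. The augmented complexes are exact, so these choices are possible. The same construction works for free resolutions over any ring.

**Remark 2 (independence of the complex).** Take $H=G$, and let $X$ and $W$ be any two $K(G,1)$ complexes with finite $(n+1)$-skeleta. Then (1) can be arranged with $S$ the set of all $(n+1)$-cells of $\widetilde W$. Replacing $fa$ by a filling of $fz$ of least norm, the same computation gives $FV_{\widetilde X}^{n+1}\preceq FV_{\widetilde W}^{n+1}$. The reverse inequality follows by symmetry.

**Remark 3 (what was used).** The proof in Section 2 uses neither the finiteness of $W$ nor any element of $G$ outside $H$. It therefore shows that, for $H$ of type $F_{n+1}$, we have $FV_H^{n+1}\preceq FV_Y^{n+1}$ for every contractible $H$-complex $Y$ of dimension at most $n+1$ whose cells are freely permuted by $H$.

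## 4. Arbitrary normed rings

This section is not needed for Theorem 1. It shows that the simplification also applies to the more general statement in [BKV].

Let $R$ be a unital ring with a *norm*, that is, a subadditive and submultiplicative function $|\cdot|\colon R\to[0,\infty)$ that vanishes exactly at $0$. A group $G$ is of *type $FP_{n+1}(R)$* if the trivial module $R$ has a free $RG$-resolution $C$ that is finitely generated in degrees at most $n+1$. Fix an $RG$-basis of each $C_i$, and call the $G$-translates of the basis elements *cells*. The cells form an $R$-basis, so supports, norms of chains and the function $FV_C^{n+1}$ are defined as in Section 1.

**Theorem 2** (Bader, Kropholler and Vankov [BKV, §3]). *Let $n\ge1$, and let $H\le G$ be groups of type $FP_{n+1}(R)$ with $\operatorname{cd}_RG\le n+1$. Let $C$ and $D$ be any resolutions as above for $G$ and $H$ respectively. Then $FV_D^{n+1}\preceq FV_C^{n+1}$.*

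*Proof.* The condition $\operatorname{cd}_RG\le n+1$ is equivalent to projectivity of the $RG$-module $Z_n(C)$ [B, VIII.2.1]. So the surjection $\partial\colon C_{n+1}\to Z_n(C)$ has an $RG$-linear section $s$. Put $p=s\partial\colon C_{n+1}\to C_{n+1}$. This map sends all fillings of a cycle $y$ to the single filling $sy$, and it takes the place of uniqueness.

Both $C$ and $D$ are free $RH$-resolutions of $R$. Choose $RH$-linear maps $f\colon D\to C$, $g\colon C\to D$ and $h$ as before. Let $S$ be the union of the supports of the chains $pf(e)$, where $e$ runs over the $(n+1)$-cells of $D$. Again $S$ consists of finitely many $H$-orbits, so some $K\ge1$ satisfies (1), with $\sigma$ running over the $n$-cells of $D$. The $(n+1)$-cells $\tau$ of $C$ lie in finitely many $G$-orbits, so we may also require $|p\tau|\le K$ for all of them.

Let $z=\partial a$ be an $n$-cycle of $D$ with $|z|\le k$, and let $b$ be any filling of $fz$. Then $pb=sfz=pfa$ is a filling of $fz$ supported in $S$. Hence $gpb+hz$ is a filling of $z$, and

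$$
|gpb+hz|\le K|pb|+Kk\le K^2|b|+Kk .
$$

Taking the infimum over $b$ and using $|fz|\le Kk$, we obtain

$$
FV_D^{n+1}(k)\le K^2\cdot FV_C^{n+1}(Kk)+Kk .\qquad\blacksquare
$$

## References

[AM] S. Arora and E. Martínez-Pedroza, *Subgroups of word hyperbolic groups in rational dimension 2*, Groups Geom. Dyn. 15 (2021), 83–100. arXiv:1811.09220.

[BKV] S. Bader, R. Kropholler and V. Vankov, *Subgroups of word hyperbolic groups in dimension 2 over arbitrary rings*, with an appendix by S. Bader. arXiv:2405.19866.

[B] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[G1] S. M. Gersten, *Dehn functions and $\ell_1$-norms of finite presentations*, in: Algorithms and Classification in Combinatorial Group Theory, MSRI Publications 23, Springer, 1992, 195–224.

[G2] S. M. Gersten, *Subgroups of word hyperbolic groups in dimension 2*, J. London Math. Soc. (2) 54 (1996), 261–283.

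[HM] R. G. Hanlon and E. Martínez-Pedroza, *A subgroup theorem for homological filling functions*, Groups Geom. Dyn. 10 (2016), 867–883. arXiv:1406.1046.

[KP] R. Kropholler and M. Pengitore, *A coarse embedding theorem for homological filling functions*. arXiv:2008.11090.
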